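\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,left=33mm,right=33mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\renewcommand{\div}{\operatorname{div}}
\newcommand{\essinf}{\operatorname{essinf}}
\newcommand{\Tt}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\epsi}{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
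\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Monotone Mean-Field Games without Growth Conditions]{Strong Solutions of Monotone Mean-Field Games without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that stationary first-order mean-field games with a monotone Hamiltonian have strong solutions without any growth condition. It suffices that, uniformly in space, the Hamiltonian be locally bounded, tend to $+\infty$ with the momentum, and tend to $-\infty$ with the density, at arbitrary rates. This covers the minimal-growth Hamiltonians for which Ferreira, Gomes, and \"U\c{c}er obtained only weak solutions, and the whole monotone range of congestion exponents.

The result is sharp. In every dimension, we characterize the coercive monotone Hamiltonians $H(p,m)$ for which every bounded potential admits a strong solution satisfying the energy inequality. We also prove uniqueness for strictly monotone Hamiltonians that do not depend on position. With such dependence, we show that uniqueness can fail and that weak solutions need not be strong.
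\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) describe the equilibria of large populations of competing agents. They go back to Lasry and Lions \cite{LL} and to Huang, Caines, and Malham\'e \cite{HCM}. In a deterministic stationary game, an equilibrium solves a Hamilton--Jacobi equation for the value function, coupled with a transport equation for the density of agents. A basic question is which Hamiltonians make this system solvable.

For games with a variational structure, solutions can be obtained by convex minimization \cite{CG,EFGNV}. For monotone games without that structure, Ferreira and Gomes \cite{FG} used Minty's method to construct weak solutions, which are defined by a variational inequality; see also \cite{FGT}. The closest work to ours is that of Ferreira, Gomes, and \"U\c{c}er \cite{FGU}. They obtained strong solutions, for which the Hamilton--Jacobi equation holds pointwise, under two-sided power bounds and for congestion exponents at most one \cite[Theorems~1.4 and~1.5]{FGU}. Their approach has since been carried over to mixed boundary conditions \cite{AG} and to time-dependent games \cite{GU}, again under power growth.

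When the upper bound in the momentum is removed, \cite[Theorem~1.6]{FGU} gives only a weak solution, and it still requires power-type coercivity in both variables. The closing remark of \cite{FGU} points to the uniform integrability of the flux as the obstacle to strong solutions. There is a second obstacle: without matching upper and lower bounds, the flux and the gradient of the value function do not lie in dual spaces.

We overcome both obstacles and dispense with growth rates altogether. First, we approximate by bounding the unknowns, leaving the Hamiltonian unchanged. Second, we show that monotonicity itself makes the energy superlinear in the flux and in the momentum, which gives weak compactness in $L^1$. Third, we apply Minty's argument pointwise, after identifying the limit of the energy on the sets where the value function is Lipschitz. This last step adapts a truncation technique from elliptic equations with measure data \cite{BM,DM,DHM}.

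We study the problem posed in \cite{FGU} on the torus $\Tt^d=\RR^d/\mathbb Z^d$.

\begin{problem}\label{prob}
Let $H\colon\Tt^d\times\RR^d\times\RR^+\to\RR$ and $V\colon\Tt^d\to\RR$ be given. Find $m\geq0$ and $u$ on $\Tt^d$ such that
\[
\begin{cases}
u+H(x,Du,m)=V(x),\\
m-\div\big(mD_pH(x,Du,m)\big)=1.
\end{cases}
\]
\end{problem}

Throughout, $H$ is monotone in the sense of Assumption~\ref{a:mon}. The flux $mD_pH$ may have no limit as $m\to0$, so we list it among the unknowns.

\begin{definition}[Strong and energy solutions]\label{def:strong}
A triple $(m,u,J)\in L^1(\Tt^d)\times W^{1,1}(\Tt^d)\times L^1(\Tt^d;\RR^d)$ with $m\geq0$ is a \emph{strong solution} to Problem~\ref{prob} if the following hold.
\begin{enumerate}
\item A.e.\ in $\{m>0\}$, we have $u+H(x,Du,m)=V$ and $J=mD_pH(x,Du,m)$.
\item A.e.\ in $\{m=0\}$, for all $(q,\mu)\in\RR^d\times\RR^+$,
\begin{equation}\label{eq:vacuum}
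\mu\big(V-u-H(x,q,\mu)\big)+\big(J-\mu D_pH(x,q,\mu)\big)\cdot(Du-q)\geq0.
\end{equation}
\item For all $\varphi\in C^\infty(\Tt^d)$,
\begin{equation}\label{eq:transport}
\int_{\Tt^d}\big[(m-1)\varphi+J\cdot D\varphi\big]\,dx=0.
\end{equation}
\end{enumerate}
It is an \emph{energy solution} if, in addition,
\begin{equation}\label{eq:energy}
W:=(m-1)u+J\cdot Du\in L^1(\Tt^d)\qquad\text{and}\qquad\int_{\Tt^d}W\,dx\leq0.
\end{equation}
\end{definition}

\begin{remark}\label{rmk:same}
Condition \eqref{eq:vacuum} always implies the usual inequality $u+H(x,Du,0)\leq V$. In \cite[Definition~1.1]{FGU}, strong solutions are defined only when $mD_pH$ extends continuously to $m=0$, which is hypothesis (H2) below. In that case, the two notions of strong solution coincide, by Lemma~\ref{lem:graph}. Without (H2), a nonzero flux through the vacuum can be unavoidable; see Remark~\ref{rmk:vacuum}. Conditions analogous to \eqref{eq:energy} are part of the definition of solution in \cite{CG,GU}.
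\end{remark}

\begin{definition}[Weak solution, {\cite[Definition~1.3]{FGU}}]\label{def:weak}
A pair $(m,u)\in L^1(\Tt^d)\times W^{1,1}(\Tt^d)$ with $m\geq0$ is a \emph{weak solution} to Problem~\ref{prob} if
\begin{equation}\label{eq:weak}
\begin{aligned}
\int_{\Tt^d}\Big[&\big(V-\upsilon-H(x,D\upsilon,\mu)\big)(\mu-m)\\
&+\mu D_pH(x,D\upsilon,\mu)\cdot(D\upsilon-Du)+(\mu-1)(\upsilon-u)\Big]dx\geq0
\end{aligned}
\end{equation}
whenever $\mu\in L^\infty(\Tt^d)$, $\essinf\mu>0$, and $\upsilon\in W^{1,\infty}(\Tt^d)$.
\end{definition}

Energy solutions are weak solutions (Lemma~\ref{lem:isweak}). Our main result, proved in Section~\ref{sec:existence}, gives energy solutions under qualitative hypotheses, which are stated in Subsection~\ref{subs:assumptions}. They hold, in particular, if $V$ is bounded and $H$ is monotone, locally bounded uniformly in $x$, and satisfies
\[
\lim_{|p|\to\infty}H(x,p,1)=+\infty,\qquad\lim_{m\to\infty}H(x,0,m)=-\infty\qquad\text{uniformly in }x.
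\]

\begin{theorem}\label{thm:existence}
Let $H$ and $V$ satisfy Assumptions~\ref{a:mon}--\ref{a:V}. Then Problem~\ref{prob} has an energy solution.
\end{theorem}

The following special case contains the three existence theorems of \cite{FGU}, and it provides a strong solution in the third.

\begin{corollary}\label{cor:power}
Let $H$ satisfy Assumption~\ref{a:mon}, with $H(\cdot,p,m)\in L^\infty(\Tt^d)$ for every $(p,m)$. Suppose that, for some $\alpha>1$, $\beta>0$, and $C>0$,
\begin{equation}\label{eq:power}
H(x,0,m)\leq C-\frac1Cm^\beta,\qquad H(x,p,m)\geq\frac1C|p|^\alpha-C(m^\beta+1).
\end{equation}
If $V\in L^1$ and $V^-\in L^{1+1/\beta}$, then there is an energy solution with $m\in L^{\beta+1}$. If $V\in L^{1+1/\beta}$, then this solution also satisfies $u\in W^{1,\alpha(1+1/\beta)}$.
\end{corollary}

Some coercivity in $p$ is needed for a Sobolev solution: if $H=-m$, then $m=1$ and $u=V+1$. Our second theorem, proved in Section~\ref{sec:sharp}, shows that for $d\geq2$ the condition in $m$ is exactly the right one. It also identifies the weaker condition that takes its place when $d=1$.

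\begin{theorem}\label{thm:sharp}
Let $H=H(p,m)$ satisfy Assumption~\ref{a:mon}, with $H(p,1)\to+\infty$ as $|p|\to\infty$. Then Problem~\ref{prob} has an energy solution for every $V\in L^\infty(\Tt^d)$ if and only if
\begin{equation}\label{eq:criterion}
\lim_{m\to\infty}H(0,m)=-\infty\quad\text{when }d\geq2,\qquad\quad\inf_{p,m}H(p,m)=-\infty\quad\text{when }d=1.
\end{equation}
\end{theorem}

The necessity statement concerns energy solutions and Hamiltonians independent of $x$; we make no claim of necessity beyond that setting.

Our last theorem, proved in Section~\ref{sec:unique}, concerns uniqueness. Its second part shows that Corollary~\ref{cor:power} cannot be obtained by proving that all weak solutions are strong.

\begin{theorem}\label{thm:unique}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $H=H(p,m)$ be strictly monotone and let $V\in L^\infty(\Tt^d)$. Any two energy solutions have the same density $m$ and agree a.e.\ in $\{m>0\}$. Under \textup{(H2)}, they agree a.e.\ in $\Tt^d$.
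\item For $d=2$, there are a bounded $V$ and a strictly monotone $H(x,p,m)$, satisfying \textup{(H2)} and the hypotheses of Corollary~\ref{cor:power}, for which Problem~\ref{prob} has two distinct energy solutions and infinitely many weak solutions that are not strong.
\end{enumerate}
\end{theorem}

Here are three families covered by Theorem~\ref{thm:existence}. In each, $V$ is bounded and $g\colon\RR^+\to\RR$ is any continuous nondecreasing function tending to $+\infty$, such as $e^m$, $\log m$, or $\log\log(e+m)$.
\begin{itemize}
\item \textbf{Arbitrary growth:} $H=\sqrt{1+|p|^2}+a(x)e^{|p|^2}-g(m)$, where $a\geq0$ is bounded and measurable and may vanish.
\item \textbf{Strong congestion:} $H=|p|^\gamma/m^\tau+b(x)\cdot p-g(m)$, where $b$ is bounded and measurable, $\gamma>1$, and $0\leq\tau\leq4(\gamma-1)/\gamma$. This is Lions' full range of monotonicity for $|p|^\gamma/m^\tau$; see \cite{AP}.
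\item \textbf{Degenerate coupling:} $H=|p|^2-a(x)m^\beta$, where $\beta>0$, $a>0$ is bounded, and $a^{-1/\beta}\in L^1(\Tt^d)$.
\end{itemize}

Section~\ref{sec:prel} contains the assumptions, the pointwise estimates, and the basic properties of solutions. Sections~\ref{sec:existence}--\ref{sec:unique} prove the three theorems in turn.

\section{Preliminaries}\label{sec:prel}

After fixing notation and assumptions, we derive the consequences of monotonicity that replace growth conditions. We then recall an abstract existence theorem and compare the notions of solution.

\subsection{Notation}

We write $\RR^+=(0,\infty)$, $s^\pm=\max\{\pm s,0\}$, and $T_k(s)=\max\{-k,\min\{s,k\}\}$. Integrals and function spaces with no stated domain are over $\Tt^d$. The letter $C$ denotes a positive constant and $f$ a nonnegative function in $L^1$. Both may change from line to line, and subscripts indicate dependence on parameters. Finally, $\rho_\eta$ is a standard even mollifier and $\varphi^\eta=\rho_\eta*\varphi$.

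\subsection{Assumptions}\label{subs:assumptions}

We refer to two regularity conditions. The second, called (H3) in \cite{FGU}, is assumed only where stated.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $H$ is measurable and, for a.e.\ $x$, both $H(x,\cdot,\cdot)$ and $D_pH(x,\cdot,\cdot)$ are continuous on $\RR^d\times\RR^+$.
\item For a.e.\ $x$, the map $(p,m)\mapsto mD_pH(x,p,m)$ extends continuously to $\RR^d\times[0,\infty)$.
\end{enumerate}

\begin{assumption}\label{a:mon}
\textup{(H1)} holds and, for a.e.\ $x$ and all $(p,m),(q,\mu)\in\RR^d\times\RR^+$,
\begin{equation}\label{eq:mon}
\begin{aligned}
&\big(H(x,q,\mu)-H(x,p,m)\big)(m-\mu)\\
&\qquad+\big(mD_pH(x,p,m)-\mu D_pH(x,q,\mu)\big)\cdot(p-q)\geq0.
\end{aligned}
\end{equation}
\end{assumption}

We call $H$ \emph{strictly monotone} if, in addition, equality in \eqref{eq:mon} forces $(p,m)=(q,\mu)$. Taking $m=\mu$ or $p=q$ in \eqref{eq:mon} shows that $H$ is convex in $p$ and nonincreasing in $m$. We set $H(x,p,0)=\sup_{m>0}H(x,p,m)$.

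\begin{assumption}\label{a:p}
$H(\cdot,p,m)\in L^\infty$ for every $(p,m)\in\RR^d\times\RR^+$, and $H(x,p,1)\to+\infty$ as $|p|\to\infty$, uniformly for $x$ outside a null set.
\end{assumption}

By convexity in $p$ and monotonicity in $m$, both $H$ and $D_pH$ are then bounded on compact subsets of $\RR^d\times\RR^+$, uniformly for $x$ outside a null set. We discard such null sets without further mention.

\begin{assumption}\label{a:m}
For every $k>0$, there is a positive $\mu_k\in L^1$ with $H(x,0,\mu_k(x))\leq-k$ a.e.
\end{assumption}

By considering $m\geq\mu_k(x)$ and $m<\mu_k(x)$ separately, we obtain
\begin{equation}\label{eq:fk}
m\big(k+H(x,0,m)\big)\leq\big(k+\|H(\cdot,0,1)\|_\infty\big)\mu_k(x)\qquad\text{for all }m\geq1.
\end{equation}

\begin{assumption}\label{a:V}
$V\in L^1$, and there are $\lambda>1$ and $f\in L^1$ such that
\[
m\big(\lambda V^-(x)+H(x,0,m)\big)\leq f(x)\qquad\text{for a.e.\ $x$ and all }m\geq1.
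\]
\end{assumption}

By \eqref{eq:fk}, this holds for every $V\in L^1$ that is bounded below.

\subsection{Estimates on the Hamiltonian}

A \emph{state} is a quadruple $w=(s,p,m,J)\in\RR\times\RR^d\times[0,\infty)\times\RR^d$, in which $s$ stands for $u-V$. We set
\[
E=ms+J\cdot p,\qquad[w_1,w_2]=(m_1-m_2)(s_1-s_2)+(J_1-J_2)\cdot(p_1-p_2).
\]
If $0<t<1$ and $w_t$ is any state with $(p_t,m_t)=(1-t)(p_1,m_1)+t(p_2,m_2)$, then
\begin{equation}\label{eq:split}
[w_1,w_2]=\frac1t[w_1,w_t]+\frac1{1-t}[w_t,w_2].
\end{equation}
The states $(-H(x,q,\mu),q,\mu,\mu D_pH(x,q,\mu))$ with $\mu>0$ are called \emph{regular} at $x$. Let $\cG(x)$ be the set of states $w$ such that $[w,w']\geq0$ for every regular $w'$; that is,
\begin{equation}\label{eq:minty}
\big(s+H(x,q,\mu)\big)(m-\mu)+\big(J-\mu D_pH(x,q,\mu)\big)\cdot(p-q)\geq0
\end{equation}
for all $(q,\mu)\in\RR^d\times\RR^+$.

\begin{lemma}\label{lem:graph}
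Under Assumption~\ref{a:mon}, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A state with $m>0$ belongs to $\cG(x)$ if and only if it is regular.
\item If $(s,p,0,J)\in\cG(x)$, then $s+H(x,p,0)\leq0$. Conversely, this inequality implies $(s,p,0,0)\in\cG(x)$.
\item If \textup{(H2)} holds and $(s,p,0,J)\in\cG(x)$, then $J=\lim_{\mu\to0}\mu D_pH(x,p,\mu)=0$.
\item $[w_1,w_2]\geq0$ for all $w_1,w_2\in\cG(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $x$. (a) Regular states belong to $\cG$ by \eqref{eq:mon}. For the converse, take $(q,\mu)=(p,m)+t(q',\mu')$ in \eqref{eq:minty}, divide by $t$, and let $t\to0^\pm$.

(b) For the first claim, take $q=p$. For the second, when $m=0$ and $J=0$, convexity bounds the left-hand side of \eqref{eq:minty} from below by $-\mu(s+H(p,\mu))\geq0$.

(c) Let $J^0(q)=\lim_{\mu\to0}\mu D_pH(q,\mu)$. Since $H(q,\mu)\geq H(q,1)$ for $\mu\leq1$, letting $\mu\to0$ in \eqref{eq:minty} gives $(J-J^0(q))\cdot(p-q)\geq0$ for all $q$. Hence $J=J^0(p)$, by continuity of $J^0$. By (b), the same argument applies to $(s,p,0,0)$, so $J^0(p)=0$.

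(d) By (a), only the case $m_1=m_2=0$ needs proof. Adding the two inequalities \eqref{eq:minty} with $q=(p_1+p_2)/2$ and $\mu\leq1$ gives $\frac12[w_1,w_2]\geq\mu(s_1+s_2+2H(q,1))$. Let $\mu\to0$.
\end{proof}

Thus, conditions (1) and (2) of Definition~\ref{def:strong} say precisely that $(u-V,Du,m,J)\in\cG(x)$ a.e. Next, we show that coercivity at one density implies coercivity at every density, with a common slope.

\begin{lemma}\label{lem:slope}
Under Assumptions~\ref{a:mon} and~\ref{a:p}, there is $c>0$ such that $H(x,p,\mu)\geq2c|p|-C_\mu$ for all $p\in\RR^d$ and $\mu>0$.
\end{lemma}

\begin{proof}
It suffices to treat $\mu\geq1$. Choose $t_0>0$ with $H(x,t_0\omega,1)\geq H(x,0,1)+1$ for all $x$ and all unit vectors $\omega$. By convexity, $D_pH(x,t_0\omega,1)\cdot\omega\geq1/t_0$. Set
\[
\phi(t)=H(x,(t_0+t)\omega,\mu)-H(x,t_0\omega,1)-t/t_0.
\]
Applying \eqref{eq:mon} to $((t_0+t)\omega,\mu)$ and $(t_0\omega,1)$ gives $t\phi'(t)\geq(1-1/\mu)\phi(t)$ for $t>0$. Therefore $t^{1/\mu-1}\phi(t)$ is nondecreasing, and $\phi(t)\geq-C_\mu t^{1-1/\mu}$ for $t\geq1$. The claim follows with $c=1/(4t_0)$.
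\end{proof}

The approximate solutions will take values in slightly different sets. For $n\geq2$, let $\cG_n(x)$ consist of the states with $1/n\leq m\leq n$, $J=mD_pH(x,p,m)$, and
\begin{equation}\label{eq:compl}
\big(s+H(x,p,m)\big)(m-\mu)\geq0\qquad\text{for all }\mu\in[1/n,n].
\end{equation}
Adding \eqref{eq:mon} to \eqref{eq:compl}, we see that these states satisfy \eqref{eq:minty} for all $q\in\RR^d$ and $\mu\in[1/n,n]$. We also set $\cG_\infty=\cG$.

\begin{proposition}[Superlinearity of the energy]\label{prop:point}
Let Assumptions~\ref{a:mon} and~\ref{a:p} hold. For each $R\geq1$, there are $C_R$ and $n_R\geq2$ such that every state in $\cG_n(x)$, $n_R\leq n\leq\infty$, satisfies
\begin{align}
R(s^++|J|)&\leq E+s^-/R+C_R(1+m),\label{eq:J}\\
R|p|&\leq E+C_R(1+m+s^-),\label{eq:p}\\
-mH(x,0,m)&\leq E\qquad\text{if }m\geq1.\label{eq:m}
\end{align}
The same constants serve for any monotone Hamiltonian that agrees with $H$ for $m\leq n_R$.
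\end{proposition}

\begin{proof}
We omit $x$. We first prove that, for every $R>0$,
\begin{equation}\label{eq:P1}
R|J|\leq E+2|s|+C_R(1+m).
\end{equation}
If $m\geq1$, then $s\geq-H(p,m)$, and convexity gives, for every $q$,
\[
E\geq J\cdot p-mH(p,m)\geq J\cdot q-mH(q,m).
\]
The choice $q=0$ yields \eqref{eq:m}. Using $H(q,m)\leq H(q,1)$ and maximizing over $|q|=R$ yields \eqref{eq:P1}.

If $m<1$, we test \eqref{eq:minty} at the point $(y,1)$, where $y=(p+q)/2$. Since $y-p=q-y$, we get
\begin{align*}
\tfrac12J\cdot(q-p)&\leq(1-m)\big(-s-H(y,1)\big)+D_pH(y,1)\cdot(q-y)\\
&\leq(1-m)|s|+H(q,1)-(2-m)H(y,1).
\end{align*}
The function $H(\cdot,1)$ is bounded below, and $J\cdot p\leq E+m|s|$. Maximizing over $|q|=R$ gives \eqref{eq:P1} in this case too.

Next, fix $\mu>0$ and $|v|\leq c$. By Lemma~\ref{lem:slope}, the function $q\mapsto H(q,\mu)-v\cdot q$ has a minimizer with $|q|\leq C_\mu$, at which $D_pH(q,\mu)=v$. Testing \eqref{eq:minty} at $(q,\mu)$ and maximizing over $v$, we find
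\begin{equation}\label{eq:P2}
\mu s+c\mu|p|\leq E+C_\mu(1+m+|J|),\qquad\text{provided }1/n\leq\mu\leq n.
\end{equation}

Let $\epsi=1/(4R)$. We use \eqref{eq:P2} with $\mu=\epsi$ if $s\leq0$, and with $\mu=2R+1$ if $s>0$. For some $C'$ depending on $R$, this gives
\[
(2R+1)s^+-\epsi s^-\leq E+C'(1+m+|J|).
\]
By \eqref{eq:P1}, we also have $(C'+2R)|J|\leq\epsi E+2\epsi|s|+C_R(1+m)$. The sum of these inequalities implies
\[
2R(s^++|J|)\leq(1+\epsi)E+3\epsi s^-+C_R(1+m),
\]
and division by $1+\epsi$ proves \eqref{eq:J}. Finally, \eqref{eq:P2} with $\mu=2R/c$ gives $2R|p|\leq E+C''(1+m+s^-+|J|)$, while \eqref{eq:J} gives $C''|J|\leq E+s^-+C_R(1+m)$. These imply \eqref{eq:p}. The constants involve $H(\cdot,\mu)$ for only finitely many $\mu$, and we choose $n_R$ so that all of these lie in $[1/n_R,n_R]$.
\end{proof}

\subsection{Monotone Operator Theory}

We need only the classical existence theorem for variational inequalities on bounded sets; see \cite[Chapter~III]{KS}.

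\begin{theorem}\label{thm:VI}
Let $\cK$ be a nonempty, bounded, closed, convex subset of a reflexive Banach space $X$. Let $A\colon\cK\to X'$ be continuous, with $\langle Az-Az',z-z'\rangle\geq0$ for all $z,z'\in\cK$. Then there is $z\in\cK$ such that $\langle Az,z'-z\rangle\geq0$ for all $z'\in\cK$.
\end{theorem}

\subsection{Discussion on the Solution Concepts}

By mollification, \eqref{eq:transport} extends to Lipschitz test functions. The choice $\varphi=1$ gives $\int m=1$.

\begin{lemma}\label{lem:isweak}
If $(m,u,J)$ is an energy solution, then $(m,u)$ is a weak solution, the integral in \eqref{eq:weak} being well defined in $[0,+\infty]$.
\end{lemma}

\begin{proof}
By \eqref{eq:minty} at $(D\upsilon(x),\mu(x))$, the integrand in \eqref{eq:weak} is at least $(m-1)\upsilon+J\cdot D\upsilon-W$. This function has integral $-\int W\geq0$.
\end{proof}

When $H$ does not depend on $x$, we can compare solutions at different points, as in Kruzhkov's doubling of variables \cite{Kr}.

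\begin{lemma}\label{lem:double}
Let $H=H(p,m)$ satisfy Assumption~\ref{a:mon} and let $V\in L^\infty$. For $i=1,2$, let $(m_i,u_i,J_i)$ be strong solutions with $W_i\in L^1$, and set $w_i=(u_i-V,Du_i,m_i,J_i)$. Then
\begin{equation}\label{eq:double}
\iint\rho_\eta(x-y)[w_1(x),w_2(y)]\,dx\,dy=\int(W_1+W_2)+\int(m_1+m_2)(V^\eta-V),
\end{equation}
and the integrand on the left is nonnegative.
\end{lemma}

\begin{proof}
The sign follows from Lemma~\ref{lem:graph}(d). Expand the bracket. The diagonal terms give $\int E_i=\int(W_i+u_i-m_iV)$. By \eqref{eq:transport}, the cross terms, with $j\neq i$, give
\[
-\int\big[m_i(u_j^\eta-V^\eta)+J_i\cdot Du_j^\eta\big]=-\int u_j+\int m_iV^\eta.
\]
Summing the four terms proves \eqref{eq:double}.
\end{proof}

\begin{remark}[Flux through the vacuum]\label{rmk:vacuum}
Let $d=1$ and $H=p^2/m^2-m^3$. Let $V=9$ on $[0,\frac12]$ and $V=0$ elsewhere. Corollary~\ref{cor:power} applies with $\alpha=6/5$ and $\beta=3$. We claim that no strong solution has $J=0$ a.e.\ in $\{m=0\}$.

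Otherwise, $m-1=J'=0$ a.e.\ in that set, so $m>0$ a.e. Then $J=2u'/m$ and $u+J^2/4-m^3=V$. The continuous function $J$ vanishes somewhere, because $\int u'=0$. Since $\int|J'|\leq2$ on the circle, $|J|\leq1$. Hence $|u'|\leq m/2$, and the oscillation of $u$ is at most $1/4$. The equation on $[0,\frac12]$ now gives $u\geq17/2$ everywhere. Thus $m>2$ on the other half of the circle, contradicting $\int m=1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

Throughout this section, Assumptions~\ref{a:mon}--\ref{a:V} hold. We solve a constrained problem, prove that its solutions are weakly compact in $L^1$, and identify their limit. For $n\geq2$, let $V_n=T_n(V)$ and
\[
\cK_n=\big\{(m,u)\in L^2\times W^{1,2}\colon\ 1/n\leq m\leq n,\ |u|\leq n,\ |Du|\leq n\text{ a.e.}\big\}.
\]

\begin{proposition}[Existence of a constrained solution]\label{prop:approx}
There is $(m_n,u_n)\in\cK_n$ such that, with $s_n=u_n-V_n$ and $J_n=m_nD_pH(x,Du_n,m_n)$, we have $(s_n,Du_n,m_n,J_n)\in\cG_n(x)$ a.e.\ and
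\begin{equation}\label{eq:VI}
\int\big[(m_n-1)(\upsilon-u_n)+J_n\cdot(D\upsilon-Du_n)\big]\geq0
\end{equation}
for every Lipschitz $\upsilon$ with $|\upsilon|\leq n$ and $|D\upsilon|\leq n$.
\end{proposition}

\begin{proof}
For $(m,u)\in\cK_n$ and $(\mu,\upsilon)\in L^2\times W^{1,2}$, set
\[
\langle A_n[m,u],(\mu,\upsilon)\rangle=\int\big[(V_n-u-H(x,Du,m))\mu+mD_pH(x,Du,m)\cdot D\upsilon+(m-1)\upsilon\big].
\]
The coefficients are uniformly bounded on $\cK_n$, so $A_n$ is continuous by dominated convergence. It is monotone by \eqref{eq:mon}. Let $(m_n,u_n)$ be given by Theorem~\ref{thm:VI}. Varying $u$ alone gives \eqref{eq:VI}. Replacing $m_n$ by $1/n$ or by $n$ on an arbitrary measurable set gives \eqref{eq:compl} a.e.
\end{proof}

We write
\[
E_n=m_ns_n+J_n\cdot Du_n,\qquad Q_n=E_n+s_n^-,\qquad W_n=(m_n-1)u_n+J_n\cdot Du_n.
\]

\begin{proposition}[Uniform estimates]\label{prop:apriori}
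There is $f\in L^1$ such that, for all large $n$,
\begin{equation}\label{eq:Wn}
W_n\geq-f,\qquad\int W_n\leq0,\qquad\|Q_n\|_{L^1}+\|u_n\|_{W^{1,1}}\leq C.
\end{equation}
Moreover, the sequences $(m_n)$, $(J_n)$, and $(Du_n)$ are bounded in $L^1$ and uniformly integrable.
\end{proposition}

\begin{proof}
Where $m_n\geq1$, \eqref{eq:m} gives $Q_n\geq-m_nH(x,0,m_n)$. Where $m_n<1$, \eqref{eq:J} with $R=1$ gives $Q_n\geq-C$. By \eqref{eq:fk} and Assumption~\ref{a:V}, it follows that
\begin{equation}\label{eq:a1}
km_n\leq Q_n+f_k\quad\text{for every }k>0,\qquad\lambda m_nV^-\leq Q_n+f.
\end{equation}
In particular, $Q_n\geq-f$. Combining \eqref{eq:J} with \eqref{eq:a1} for $k=R+C_R$, we obtain
\begin{equation}\label{eq:a2}
R\,(m_n+|J_n|+s_n^+)\leq2Q_n+f_R
\end{equation}
for each $R\geq1$ and all $n$ large enough, depending on $R$.

Let $\sigma=(1-1/\lambda)/2>0$. By \eqref{eq:a1}, and \eqref{eq:a2} with $R=2/\sigma$,
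\[
W_n=Q_n-s_n^++(m_n-1)V_n\geq Q_n-s_n^+-m_nV^--V^+\geq\sigma Q_n-f.
\]
On the other hand, $\int W_n\leq0$ by \eqref{eq:VI} with $\upsilon=0$. Thus $W_n\geq-f$, and $(Q_n)$ is bounded in $L^1$. By \eqref{eq:a2}, so are $(m_n)$, $(J_n)$, and $(s_n^+)$. Moreover, for $n$ large and every measurable set $A$,
\[
\int_A(m_n+|J_n|)\leq\frac CR+\frac1R\int_Af_R.
\]
Since $R$ is arbitrary, $(m_n)$ and $(J_n)$ are uniformly integrable.

Next, \eqref{eq:J} with $R=2$ gives $s_n^-\leq2Q_n+C(1+m_n)$, so $(u_n)$ is bounded in $L^1$. By \eqref{eq:p}, for $n\geq n_R$,
\[
R|Du_n|\leq Q_n+C_R(1+m_n+|u_n|+|V|).
\]
With $R=1$, this bounds $(u_n)$ in $W^{1,1}$. Hence $(u_n)$ is precompact in $L^1$ and so uniformly integrable. Taking $R$ large in the same inequality shows that $(Du_n)$ is uniformly integrable.
\end{proof}

By the Dunford--Pettis and Rellich theorems, along a subsequence,
\begin{equation}\label{eq:conv}
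(m_n,J_n,Du_n)\rightharpoonup(m,J,Du)\ \text{ weakly in }L^1,\qquad u_n\to u\ \text{ in $L^1$ and a.e.}
\end{equation}
Fix representatives of these functions. Call a compact set $S\subset\Tt^d$ \emph{good} if $u$ agrees on $S$ with a Lipschitz function, $u_n\to u$ uniformly on $S$, and $m$ and $V$ are bounded on $S$. A function in $W^{1,1}$ agrees with a Lipschitz function outside a set of arbitrarily small measure \cite[Section~6.6]{EG}. Together with Egorov's theorem, this gives good sets of measure arbitrarily close to $1$. Compact subsets of good sets are good. Consequently, a function whose integral over every good set is nonnegative is itself nonnegative a.e.

The next lemma replaces the duality between $J_n$ and $Du_n$. Its proof uses truncated test functions in the manner of \cite{BM,DM,DHM}.

\begin{lemma}[Convergence of the energy on good sets]\label{lem:divcurl}
If $S$ is good, then
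\[
\lim_{n\to\infty}\int_SJ_n\cdot Du_n=\int_SJ\cdot Du.
\]
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty. Let $\phi_0$ be a Lipschitz function equal to $u$ on $S$, and let $\phi_t=\phi_0+t\operatorname{dist}(\cdot,S)$. The sets $\{u=\phi_t\}\setminus S$, $t\in\RR$, are pairwise disjoint, so one of them is null. Let $\phi$ be the corresponding $\phi_t$, and put $Y_n=J_n\cdot(Du_n-D\phi)$. Since $Du=D\phi$ a.e.\ in $S$ and $D\phi$ is bounded, it suffices to prove that $\int_SY_n\to0$.

\medskip
\noindent\textbf{Step 1:} Upper bound. Fix $0<\delta\leq1$, and let $A_n=\{|u_n-\phi|<\delta\}$. The function $\upsilon=u_n-T_\delta(u_n-\phi)$ lies between $u_n$ and $\phi$. Its gradient is $D\phi$ a.e.\ in $A_n$ and $Du_n$ a.e.\ elsewhere. It is therefore admissible in \eqref{eq:VI} for large $n$, and
\[
\int_{A_n}Y_n\leq\delta\int|m_n-1|\leq C\delta.
\]
On $A_n$, we have $|u_n|\leq\|\phi\|_\infty+1$. Hence, by \eqref{eq:Wn},
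\[
Y_n=W_n-(m_n-1)u_n-J_n\cdot D\phi\geq-g_n\quad\text{on }A_n,\qquad g_n:=f+C_\phi(1+m_n+|J_n|).
\]
The sequence $(g_n)$ is uniformly integrable and independent of $\delta$. Since $S\subset A_n$ for large $n$,
\[
\int_SY_n\leq C\delta+\int_{A_n\setminus S}g_n.
\]
Finally, $\limsup_n|A_n\setminus S|\leq|\{|u-\phi|\leq\delta\}\setminus S|$, which tends to $0$ with $\delta$ by the choice of $\phi$. Thus $\limsup_n\int_SY_n\leq0$.

\medskip
\noindent\textbf{Step 2:} Lower bound. Fix $0<\epsi\leq1$. On $S$, the functions
\[
h=H(x,D\phi,m+\epsi),\qquad j=(m+\epsi)D_pH(x,D\phi,m+\epsi)
\]
are bounded. For large $n$, we may use \eqref{eq:minty} at $(D\phi(x),m(x)+\epsi)$, which gives
\[
Y_n\geq j\cdot(Du_n-D\phi)-(s_n+h)(m_n-m-\epsi)\qquad\text{a.e.\ in }S.
\]
Since $s_n\to u-V$ uniformly on $S$, \eqref{eq:conv} yields $\liminf_n\int_SY_n\geq\epsi\int_S(u-V+h)$. Moreover, $h\geq H(x,D\phi,1+\sup_Sm)\geq-C$, with $C$ independent of $\epsi$. Let $\epsi\to0$.
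\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\varphi$ be smooth and $t\in\RR$. Using $\upsilon=t\varphi$ in \eqref{eq:VI}, together with \eqref{eq:Wn} and \eqref{eq:conv}, gives
\[
t\int\big[(m-1)\varphi+J\cdot D\varphi\big]\geq-\int f.
\]
Since $t$ is arbitrary, \eqref{eq:transport} holds.

Fix $(q,\mu)\in\RR^d\times\RR^+$. For large $n$, the state $(s_n,Du_n,m_n,J_n)$ satisfies \eqref{eq:minty} a.e. Integrate this inequality over a good set $S$. The product $J_n\cdot Du_n$ passes to the limit by Lemma~\ref{lem:divcurl}. All other terms pass to the limit by \eqref{eq:conv} and the uniform convergence of $s_n$ on $S$. Since $S$ is arbitrary, $(u-V,Du,m,J)$ satisfies \eqref{eq:minty} a.e. Using a countable dense set of pairs $(q,\mu)$ and (H1), we conclude that this state belongs to $\cG(x)$ a.e. By Lemma~\ref{lem:graph}, $(m,u,J)$ is a strong solution.

In the same way, $\int_SW_n\to\int_SW$ for every good $S$. By \eqref{eq:Wn}, it follows that $W\geq-f$ a.e.\ and
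\[
\int_S(W+f)\leq\limsup_{n\to\infty}\int(W_n+f)\leq\int f.
\]
Letting $|S|\to1$ proves \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Assumptions~\ref{a:p}--\ref{a:V} follow from the hypotheses and Young's inequality. By \eqref{eq:m} and \eqref{eq:power}, we have $m_n^{\beta+1}\leq C(|Q_n|+m_n)$. Hence $m\in L^{\beta+1}$, by Proposition~\ref{prop:apriori}. The inequality $u+H(x,Du,m)\leq V$ gives
\[
|Du|^\alpha\leq C(1+m^\beta+|V|+|u|).
\]
Suppose that $V\in L^{1+1/\beta}$. If $u\in L^r$ with $1\leq r\leq1+1/\beta$, then $Du\in L^{\alpha r}$, and $u\in W^{1,\alpha r}$ by Poincar\'e's inequality. Starting from $r=1$, finitely many iterations prove the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section, $H=H(p,m)$ is as in Theorem~\ref{thm:sharp}, so Proposition~\ref{prop:point} applies. Most of the work concerns the necessity of \eqref{eq:criterion}. We construct a positive potential that approaches $0$ on a dense family of thin slabs. Every position then has a cheaper one nearby, and the cost of crowding is too weak to stop the agents from moving there. The use of an unattained infimum is suggested by James's weak compactness theorem \cite{Ja}.

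Suppose that \eqref{eq:criterion} fails. Adding a constant to $H$ only shifts $u$, so we may assume that
\begin{equation}\label{eq:normal}
\lim_{m\to\infty}H(0,m)=0\quad\text{if }d\geq2,\qquad\quad\inf H=0\quad\text{if }d=1.
\end{equation}

We begin with the states of very high density. Let $\theta=1-1/(2d)$. Let $\cG^\sharp$ be the set of states in $\cG$ with $m\geq1$, $|s|\leq m^\theta$, and, if $d=1$, also $|J|\leq m^\theta$. Let $\cR\subset\RR^d\times\RR^d\times\RR$ be the set of all limits
\[
(v,\zeta,\ell)=\lim_{i\to\infty}\frac1{m_i}(J_i,p_i,E_i),\qquad w_i\in\cG^\sharp,\quad m_i\to\infty.
\]
For such a limit, $v\cdot\zeta=\lim_i(E_i/m_i^2-s_i/m_i)=0$, and $v=0$ if $d=1$. In every dimension, there is therefore a unit vector $\xi$ with
\begin{equation}\label{eq:xi}
\xi\cdot v=0\qquad\text{and}\qquad\zeta\in\RR\xi.
\end{equation}
Fix a countable dense subset $\cR_0$ of $\cR$, and a nonempty countable set $\Xi$ of unit vectors that contains such a $\xi$ for each element of $\cR_0$.

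We now define the potentials. Let $(\xi_k,t_k)_{k\geq1}$ list every element of $\Xi\times\mathbb Q$ infinitely often. Let $B=\{x\in\RR^d\colon|x|<d\}$, which projects onto $\Tt^d$. Given widths $0<\delta_k\leq2^{-k}$, let $I_k$ be the projection to $\Tt^d$ of $\{x\in B\colon|\xi_k\cdot x-t_k|<\delta_k\}$. Then $|I_k|\leq C\delta_k$. With $C_8$ the constant in \eqref{eq:J} for $R=8$, set
\[
K=\max\{2,16C_8\},\qquad V(x)=\inf\big(\{K\}\cup\{1/k\colon x\in I_k\}\big).
\]
By the Borel--Cantelli lemma, $V$ takes one of the values $K,1,\frac12,\frac13,\dots$ at a.e.\ point. Let $\cV$ be the family of all these potentials, as the widths vary.

The potential built from the first $l$ slabs is within $CK2^{-l}$ of $V$ in $L^1$, and it depends continuously in $L^1$ on $(\delta_1,\dots,\delta_l)\in[0,1]^l$. Hence $\cV$ is precompact in $L^1$, and
\begin{equation}\label{eq:compactV}
\lim_{\eta\to0}\,\sup_{V\in\cV}\|V^\eta-V\|_{L^1}=0.
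\end{equation}

\begin{lemma}[Uniform estimates]\label{lem:slabs}
Let $(m,u,J)$ be an energy solution for some $V\in\cV$. Then, a.e.,
\begin{equation}\label{eq:ghost}
u+v\cdot Du+\zeta\cdot J\leq\ell\qquad\text{for all }(v,\zeta,\ell)\in\cR.
\end{equation}
Moreover, with $C$ independent of $V$ and of the solution,
\begin{equation}\label{eq:bulk}
\int_{\{V=K\}}m\leq\frac14,\qquad\|u\|_{W^{1,1}}+\|J\|_{L^1}\leq C.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:ghost} for $(v,\zeta,\ell)\in\cR_0$. Let $(w_i)$ be a sequence defining this triple, and let $w=(u-V,Du,m,J)$. Dividing $[w_i,w(x)]\geq0$ by $m_i$ and passing to the limit gives
\[
F:=u+v\cdot Du+\zeta\cdot J-\ell\leq V\qquad\text{a.e.}
\]
Take $\xi\in\Xi$ satisfying \eqref{eq:xi}, and let $0\leq\chi\in C_c^\infty(B)$. Lifting $F$ to $\RR^d$, define
\[
g(t)=\int_{\{\xi\cdot x=t\}}\chi F\,d\mathcal H^{d-1}.
\]
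We claim that $g\in W^{1,1}(\RR)$. Since $v$ is tangent to the hyperplanes, the term $\chi\,v\cdot Du$ can be replaced by $-u\,v\cdot D\chi$. The terms not involving $J$ are then hyperplane integrals of functions in $W^{1,1}(\RR^d)$. The remaining term is a multiple of the hyperplane integral of $\chi J\cdot\xi$. Its distributional derivative is the hyperplane integral of $\div(\chi J)\in L^1(\RR^d)$. This proves the claim.

Whenever $\xi_k=\xi$, we have $g\leq C_\chi/k$ a.e.\ near $t_k$, because $V\leq1/k$ on $I_k$. The continuous representative of $g$ is thus nonpositive on $\mathbb Q$, and so everywhere. Hence $\int_B\chi F\leq0$ for every such $\chi$, which proves \eqref{eq:ghost}.

Next, we show that $u\leq0$. If $d=1$, then $u\leq V$ a.e.\ because $H\geq0$. As $u$ is continuous, the argument just used for $g$ applies. If $d\geq2$, convexity and \eqref{eq:normal} give $|D_pH(0,\mu)|\leq\max_{|q|=1}H(q,1)$ for $\mu\geq1$. The regular states with $q=0$ therefore produce a triple $(v,0,0)\in\cR$. Integrating $u+v\cdot Du\leq0$ over $\{u>0\}$ gives $\int u^+\leq0$.

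Thus $s=u-V$ satisfies $s^-\leq|u|+K$, and \eqref{eq:energy} reads $\int(E+mV+|u|)\leq0$. By \eqref{eq:J} with $R=8$, and since $\int m=1$,
\[
\int\Big(8|J|+\frac78|u|+mV\Big)\leq\frac K8+2C_8\leq\frac K4.
\]
Since $\int E\leq0$, the bound on $Du$ follows from \eqref{eq:p}.
\end{proof}

We also need a version of \eqref{eq:ghost} for large but finite densities.

\begin{lemma}\label{lem:finite}
Given $N,\epsi>0$, there is $M$ with the following property. Let $w=(r,p,m,J)$ be a state with $|r|+|p|+m+|J|\leq N$ and $r+v\cdot p+\zeta\cdot J\leq\ell$ for all $(v,\zeta,\ell)\in\cR$. Then $[w',w]\geq-\epsi m'$ for every $w'\in\cG^\sharp$ with $m'\geq M$.
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of such pairs with $m'\to\infty$ and $[w',w]<-\epsi m'$. We may assume that $w$ converges; its limit satisfies the same hypotheses. Since $s'=o(m')$,
\begin{equation}\label{eq:contra}
E'-m'r-J'\cdot p-J\cdot p'\leq-\epsi m'+o(m').
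\end{equation}
In particular, $E'\leq N(m'+|J'|+|p'|)$ eventually. On $\cG^\sharp$, estimates \eqref{eq:J} and \eqref{eq:p} give $(N+1)(|J'|+|p'|)\leq E'+C_Nm'$. Hence $(J',p',E')/m'$ is bounded, and a subsequence converges to some $(v,\zeta,\ell)\in\cR$. Dividing \eqref{eq:contra} by $m'$ gives $\ell-r-v\cdot p-\zeta\cdot J\leq-\epsi$ in the limit, a contradiction.
\end{proof}

The key step is that mass cannot concentrate where $V$ stays away from $0$.

\begin{proposition}\label{prop:noconc}
For each $\epsi>0$, there is $M(\epsi)$ such that every energy solution with $V\in\cV$ satisfies
\[
\int_{\{m>M(\epsi)\}}mV\leq7\epsi.
\]
\end{proposition}

\begin{proof}
All the choices below are independent of $V$ and of the solution. Write $s=u-V$ and $w=(s,Du,m,J)$. Fix $M\geq1$. By \eqref{eq:compactV}, choose $\eta$ with $M\|V^\eta-V\|_{L^1}\leq\epsi$. By \eqref{eq:bulk}, choose $N$ so that
\[
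G=\{|u|+|Du|+m+|J|\leq N\}\qquad\text{satisfies}\qquad K\|\rho_\eta\|_\infty|\Tt^d\setminus G|\leq\epsi.
\]
Take $M'>\max\{M,N,NK/\epsi\}$, larger than the threshold in Lemma~\ref{lem:finite}. Split $\{m>M'\}$ into the set $A$ where $w\in\cG^\sharp$ and the remainder $Z$.

By increasing $M'$, we can ensure that $K\int_Zm\leq\epsi$. Indeed, if $d=1$, then $s$ and $J$ are uniformly bounded, by \eqref{eq:bulk} and $J'=m-1$. Hence $Z$ is null for large $M'$. If $d\geq2$, then $s$ is bounded in $L^{d'}$, $d'=d/(d-1)$, by Sobolev's inequality. Since $|s|>m^\theta$ a.e.\ in $Z$ and $\theta d'>1$,
\[
\int_Zm\leq(M')^{1-\theta d'}\int|s|^{d'}\leq C(M')^{1-\theta d'},
\]
which is small for large $M'$.

For a.e.\ $x\in A$ and $y\in G$, \eqref{eq:ghost} allows us to apply Lemma~\ref{lem:finite} to the states $w(x)$ and $(u,Du,m,J)(y)$. We obtain
\[
[w(x),w(y)]\geq-\epsi m(x)+\big(m(x)-m(y)\big)V(y)\geq m(x)\big(V(y)-2\epsi\big).
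\]
Now use Lemma~\ref{lem:double} with both solutions equal. Its integrand is symmetric and nonnegative, and $A\cap G=\emptyset$. Together with \eqref{eq:energy}, this gives
\[
\int_Am\,(V^\eta-3\epsi)\leq\int_A\int_G\rho_\eta(x-y)[w(x),w(y)]\,dy\,dx\leq\int m\,(V^\eta-V).
\]
Hence $\int_AmV\leq3\epsi+\int_{\Tt^d\setminus A}m|V^\eta-V|$. The complement of $A$ consists of $\{m\leq M\}$, $\{M<m\leq M'\}$, and $Z$. Since $0\leq V\leq K$, we conclude that
\[
\int_{\{m>M'\}}mV\leq6\epsi+K\int_{\{M<m\leq M'\}}m.
\]

Finally, define $M_0=1$ and $M_{j+1}=(M_j)'$, and take an integer $L\geq K/\epsi$. One of the disjoint sets $\{M_j<m\leq M_{j+1}\}$, $0\leq j<L$, carries mass at most $1/L$. Thus $M(\epsi)=M_L$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Step 1:} Necessity. Suppose that \eqref{eq:criterion} fails. Let $\epsi_k=2^{-k-3}/(7k)$. The thresholds in Proposition~\ref{prop:noconc} are uniform over $\cV$, so we may choose the widths such that $M(\epsi_k)|I_k|\leq2^{-k-3}$ for all $k$. Suppose that the resulting potential admits an energy solution. Since $\{V=1/k\}\subset I_k$,
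\[
\int_{\{V=1/k\}}m\leq M(\epsi_k)|I_k|+7k\epsi_k\leq2^{-k-2}.
\]
Summing over $k$ and using \eqref{eq:bulk} gives $\int m\leq1/2$, whereas $\int m=1$.

\medskip
\noindent\textbf{Step 2:} Sufficiency. For $d\geq2$, this follows from Theorem~\ref{thm:existence}. Let $d=1$, $\inf H=-\infty$, and $V\in L^\infty$. Theorem~\ref{thm:existence} gives an energy solution for
\[
H_M(p,m)=H(p,m)-(m-M)^+.
\]
By the last assertion of Proposition~\ref{prop:point}, the constants below do not depend on $M$, once $M$ is large.

With $s=u-V$, \eqref{eq:energy} gives $\int(E-s)\leq2\|V\|_\infty$. By \eqref{eq:J} with $R=2$, we have $E-s\geq\frac12|s|+2|J|-C(1+m)$. These inequalities and \eqref{eq:p} bound $s$, $J$, and $u'$ in $L^1$. Since $J'=m-1$, it follows that $|s|+|J|\leq\Lambda$ a.e.\ for some constant $\Lambda$. Then \eqref{eq:p} with $R=\Lambda+1$ yields $|u'|\leq\Lambda'(1+m)$ for some constant $\Lambda'$.

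Choose $(q,\mu)$ with $H(q,\mu)<-2\Lambda(1+\Lambda')$, and let $M_*=\max\{1,\mu,|q|\}$. At a.e.\ point where $m\geq M_*$, convexity would give
\[
H(q,\mu)\geq H_M(q,m)\geq-s+\frac Jm(q-u')\geq-2\Lambda(1+\Lambda').
\]
Hence $m<M_*$ a.e. For $M>M_*$, the triple therefore satisfies Definition~\ref{def:strong} for $H$, except possibly for \eqref{eq:vacuum} with test densities greater than $M$. That case follows from \eqref{eq:split} and \eqref{eq:mon}, by inserting a regular state of density less than $M$.
\end{proof}

\begin{remark}
The two conditions in \eqref{eq:criterion} differ. For $H=|p|^2/m^2+b\cdot p$ with a constant $b\neq0$, every bounded potential admits an energy solution if $d=1$, but not if $d\geq2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

The first part is the Lasry--Lions argument \cite{LL}, with Lemma~\ref{lem:double} in place of integration by parts. The second adapts Zhikov's checkerboard example of the Lavrentiev phenomenon \cite{Zh}.

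\begin{proof}[Proof of Theorem~\ref{thm:unique}\textup{(i)}]
Consider two energy solutions, and use the notation of Lemma~\ref{lem:double}. Set
\[
\Gamma(h)=\int[w_1(x),w_2(x-h)]\,dx\in[0,\infty].
\]
Translations are continuous in measure, so Fatou's lemma gives $\Gamma(0)\leq\liminf_{h\to0}\Gamma(h)$. By \eqref{eq:double} and dominated convergence, $\int\rho_\eta\Gamma\to\int(W_1+W_2)\leq0$ as $\eta\to0$. Thus $[w_1,w_2]=0$ a.e.

Where exactly one density is positive, \eqref{eq:split} with the regular state at the midpoint would give $[w_1,w_2]>0$. Where both are positive, strict monotonicity gives $w_1=w_2$. This proves the first assertion.

Under (H2), both fluxes vanish on $\{m=0\}$, so $J_1=J_2=:J$. Let $\bar u=\max\{u_1,u_2\}$. At a.e.\ point, the state of $(m,\bar u,J)$ equals $w_1$ or $w_2$, so this triple is a strong solution. Its function $W$ in \eqref{eq:energy} is $\bar W=W_1-(\bar u-u_1)\in L^1$. Applying Lemma~\ref{lem:double} to this solution and itself, and letting $\eta\to0$, gives $\int\bar W\geq0$. Hence $\int(\bar u-u_1)\leq\int W_1\leq0$, and $u_2\leq u_1$ a.e. The reverse inequality follows by symmetry.
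\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}\textup{(ii)}]
Identify $\Tt^2$ with $[-\frac12,\frac12)^2$. Let $\Omega_+=(0,\frac18)^2$, $\Omega_-=-\Omega_+$, and $\Omega=\Omega_+\cup\Omega_-$. Take $\chi\in C_c^\infty((-\frac12,\frac12)^2)$ equal to $1$ on $\Omega$, and set
\[
\psi(x)=\chi(x)\frac{x_1+x_2}{|x_1|+|x_2|}.
\]
Then $\psi$ is bounded, $\psi=\pm1$ on $\Omega_\pm$, and $\psi\in W^{1,r}$ for all $r<2$. For $0<\kappa\leq1$, define
\[
V=\psi-1,\qquad H=H_0(x,p)-m^2,\qquad H_0(x,p)=\begin{cases}|p|^2,&x\in\Omega,\\ \kappa|p|^{5/4},&x\notin\Omega.\end{cases}
\]
This Hamiltonian is strictly monotone. It satisfies (H2), and \eqref{eq:power} with $\alpha=5/4$ and $\beta=2$.

\medskip
\noindent\textbf{Step 1:} Two variational problems. Consider the reflexive space
\[
X=\{u\in W^{1,15/8}\colon Du\in L^3(\Omega)\}.
\]
The restrictions of $u\in X$ to $\Omega_\pm$ extend continuously to the closed squares. Let $X_0$ be the closed subspace on which the two extensions agree at the origin. It contains all Lipschitz functions. For $u\in X$ and $0\leq m\in L^3$, set $\sigma_u=u+H_0(x,Du)-V\in L^{3/2}$ and
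\[
\mathcal L(m,u)=\int\Big(m\sigma_u-\frac{m^3}3-u\Big),\qquad I(u)=\max_m\mathcal L(m,u)=\int\Big(\frac23(\sigma_u^+)^{3/2}-u\Big).
\]
The maximum is attained at $m_u=(\sigma_u^+)^{1/2}$. The functional $I$ is convex and continuous on $X$, with G\^ateaux derivative
\begin{equation}\label{eq:Iprime}
\langle I'(u),\varphi\rangle=\int\big[(m_u-1)\varphi+m_uD_pH_0(x,Du)\cdot D\varphi\big].
\end{equation}

The function $\Phi(t)=\frac23(t^+)^{3/2}-t+\frac13$ is nonnegative and vanishes only at $t=1$. With $c_0=\frac13+\int V$, we have
\begin{equation}\label{eq:I}
I(u)+c_0=\int\big[\Phi(\sigma_u)+H_0(x,Du)\big].
\end{equation}
A bound on \eqref{eq:I} controls $\sigma_u$ and $H_0(x,Du)$ in $L^1$, and $\sigma_u^+$ in $L^{3/2}$. It therefore controls $u$ in $W^{1,1}\subset L^2$. Since $0\leq H_0(x,Du)\leq\sigma_u^++|u|+|V|$, it also controls $u$ in $X$. Hence $I$ has a minimizer $u_0$ on $X_0$ and a minimizer $u_1$ on $X$.

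Set $m_i=m_{u_i}$ and $J_i=m_iD_pH_0(x,Du_i)$. The derivative \eqref{eq:Iprime} at $u_i$ vanishes for smooth $\varphi$ and for $\varphi=u_i$. By Lemma~\ref{lem:graph}, both triples $(m_i,u_i,J_i)$ are energy solutions.

\medskip
\noindent\textbf{Step 2:} The minima differ. Since $D\psi=0$ on $\Omega$, \eqref{eq:I} shows that $I(\psi)+c_0\to0$ as $\kappa\to0$. On the other hand, the part of the integral in \eqref{eq:I} over $\Omega$ does not depend on $\kappa$. We claim that its infimum over $X_0$ is positive.

Otherwise, take a sequence in $X_0$ along which it tends to zero. The coercivity argument of Step~1, applied on each square, bounds this sequence in $W^{1,3}(\Omega_\pm)$. Moreover, $Du\to0$ and $\sigma_u\to1$ in measure on $\Omega$, so $u\to\pm1$ in measure on $\Omega_\pm$. By compact embedding, the convergence is uniform on each square. This contradicts the matching condition at the origin. Consequently, for small $\kappa$, we have $I(u_1)\leq I(\psi)<I(u_0)$, and $u_0\neq u_1$.

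\medskip
\noindent\textbf{Step 3:} Weak solutions that are not strong. Let $u\in X$ satisfy $I(u)\leq I(u_0)$, and let $(\mu,\upsilon)$ be a test pair in Definition~\ref{def:weak}. The functional $\mathcal L$ is concave in its first argument and convex in its second. Hence the integral in \eqref{eq:weak} for the pair $(m_0,u)$ is at least
\[
\big[\mathcal L(m_0,\upsilon)-\mathcal L(\mu,\upsilon)\big]+\big[\mathcal L(\mu,\upsilon)-\mathcal L(\mu,u)\big]=\mathcal L(m_0,\upsilon)-\mathcal L(\mu,u).
\]
The derivative of $\mathcal L(m_0,\cdot)$ at $u_0$ is $I'(u_0)$, which vanishes on $X_0$. Therefore
\[
\mathcal L(m_0,\upsilon)\geq\mathcal L(m_0,u_0)=I(u_0)\geq I(u)\geq\mathcal L(\mu,u),
\]
and $(m_0,u)$ is a weak solution. By Step~2, this applies to $u=u_1+t$ for all constants $t$ near zero. Since $\int m_0=1$, the Hamilton--Jacobi equation on $\{m_0>0\}$ can hold for at most one value of $t$.
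\end{proof}

\end{document}
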